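\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{fac}[theo]{Fact}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{nota}[theo]{Notation}
\newtheorem*{conv}{Convention}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\adj}{adj}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Ab}{\mathbf A}
\newcommand{\calA}{\mathscr A}
\newcommand{\calB}{\mathscr B}
\newcommand{\calO}{\mathscr O}
\newcommand{\calQ}{\mathscr Q}
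\newcommand{\frakq}{\mathfrak q}
\newcommand{\frakr}{\mathfrak r}

\title[Degree two del Pezzo surfaces with a cubic point]
{On the Hasse principle for degree two\\ del Pezzo surfaces with a cubic point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M/k$ be any cubic extension of number fields. We construct del Pezzo
surfaces of degree two and Picard rank one over $k$ that have a point over $M$
and over every completion of $k$, but none over $k$. Such surfaces are Zariski
dense in the moduli scheme. So are the counterexamples to the Hasse principle
of Picard rank one that have no point of odd degree at all. In both cases, a
single $2$-torsion Brauer class excludes the rational points.
\end{abstract}

\maketitle

\section{Introduction}

In this article, we compare rational points with points of odd degree on del
Pezzo surfaces of degree two. Such a surface is a double plane
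$$X_\Phi\colon\; w^2=\Phi(x,y,z)\,,$$
for $\Phi$ a quartic form defining a non-singular curve. It always has a point
of degree at most two. Hence it carries a zero-cycle of degree one if and only
if it has a point of odd degree.

Over a number field, one may ask whether local points everywhere, together
with a zero-cycle of degree one, force a del Pezzo surface to have a rational
point. This is true in all degrees other than two and three. In degree three,
it is a case of the conjecture of Cassels and Swinnerton-Dyer. We show that it
is false in degree two, over every number field, and that no algebraic
condition on the moduli is needed for it to fail. Write $\calQ\cong\Ab^{15}$
for the space of ternary quartic forms.

\begin{theo}\label{main}
Let $k$ be a number field and $M/k$ a cubic extension. Consider the
non-singular forms $\Phi\in\calQ(k)$ such that
\begin{itemize}
\item[i)] $X_\Phi$ has Picard rank one over $k$,
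\item[ii)] $X_\Phi(k_\nu)\neq\emptyset$ for every place $\nu$ of $k$, and
\item[iii)] $X_\Phi(k)=\emptyset$, but $X_\Phi(M)\neq\emptyset$.
\end{itemize}
These are Zariski dense in $\calQ$. In particular, the surfaces $X_\Phi$ are
Zariski dense in the moduli scheme of del Pezzo surfaces of degree two.
\end{theo}

The opposite behaviour is dense, too.

\begin{theo}\label{index2}
Let $k$ be a number field. Then the non-singular forms $\Phi\in\calQ(k)$ that
satisfy {\rm i)} and {\rm ii)}, and for which $X_\Phi$ has no point over any
extension of odd degree, are Zariski dense in $\calQ$.
\end{theo}

\subsubsection*{The Brauer--Manin obstruction}
Let $X$ be a smooth projective variety over $k$ and $\alpha\in\Br(X)$. For a
local field $K\supset k$ and $\xi\in X(K)$, put
$\ev_\alpha(\xi):=\inv(\xi^*\alpha)\in\bbQ/\bbZ$. By global reciprocity, the
evaluations of a $k$-rational point at the various places add up to zero. If
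no adelic point has this property then there is a Brauer--Manin obstruction.
This is what happens in both theorems.

For a locally soluble del Pezzo surface of degree $\neq2$, such an obstruction
rules out zero-cycles of degree one as well. Indeed, it can only occur in
degrees three and four. In degree four, a point of odd degree implies a
rational point, by Springer's theorem and that of Amer and Brumer~\cite{Br}.
For cubic surfaces, C.~Rivera and B.~Viray~\cite{RV} proved that the
obstruction persists over all extensions of degree prime to~$3$. Thus, the
phenomenon behind Theorem~\ref{main} is confined to degree two.

\subsubsection*{Earlier work}
Brauer--Manin obstructions on $X_\Phi$ were studied for diagonal $\Phi$ by
A.~Kresch and Yu.~Tschinkel~\cite{KT}, P.~Corn~\cite{Co}, and
H.\,C.~Shaw~\cite{Sh}. All diagonal surfaces define the same moduli point.
Zariski density of the counterexamples to the Hasse principle is due to
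A.-S.~Elsenhans and J.~Jahnel~\cite{EJ} in degree three, and to J.~Jahnel and
D.~Schindler~\cite{JS1} in degree four. Blowing up a quadratic point on one of
the latter surfaces yields a counterexample of degree two, as noted
in~\cite{KT}. Condition~i) excludes these, and conic bundles too.

J.-L.~Colliot-Th\'el\`ene~\cite{CT} showed that a degree two del Pezzo surface
with a zero-cycle of degree one has a point of degree $1$, $3$, or~$7$. An
example with a cubic point on the branch curve and no rational point is due to
J.~Koll\'ar and M.~Mella (\cite{KM}, cf.~\cite{CT}). There, the rational
points are excluded for a local reason. E.~Ieronymou~\cite{Ie} observed, in
examples over $\bbQ$, that a Brauer--Manin obstruction may or may not extend
to zero-cycles of degree one. The vanishing of the latter obstruction is,
however, not known in general to produce a zero-cycle.

\subsubsection*{The method}
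We use surfaces of the form $dw^2=q_3^2-q_1q_2$, for quadratic forms $q_i$.
They carry two conjugate pencils of conics, and hence a quaternion class. Its
evaluation may be non-constant at the primes dividing $d$ and at those
modulo which the three conics have a rational point in common. To prove
Theorem~\ref{main}, we fix the cubic point, $q_1$, and $q_2$ first, and only
then choose $d$, so that the bad primes of these data split in $k(\sqrt d)$.
Finally, $q_3$ is determined by its values at the four points $q_1=q_2=0$,
which we take to be norms. At one prime, the conics meet in three conjugate
points. These are seen by the cubic point, but by no point over the completion.

\begin{conv}
Apart from residue fields, all fields are of characteristic zero. A
\emph{form} is a ternary quadratic form, unless stated otherwise, and a
\emph{prime} is a non-archimedean place. For a $p$-adic field $K$, we write
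$\pi$ for a uniformiser and $\bbF$ for the residue field. A bar over an
integral object denotes its reduction.
\end{conv}

\section{The surfaces and their Picard groups}

\subsubsection*{Generalities}

\begin{nota}
For $d\in k^*$ and a triple $(q_1,q_2,q_3)$ of forms over a field $k$, put
$f:=q_3^2-q_1q_2$ and let $X:=X_{f/d}$ be the surface $dw^2=f$. Put, moreover,
$$Q_s:=s^2q_1+2sq_3+q_2\qquad\text{and}\qquad Q_\infty:=q_1\,.$$
On $X$, one has the identity
\begin{equation}\label{id}
q_1Q_s=(sq_1+q_3)^2-dw^2\,.
\end{equation}
\end{nota}

If $X$ is non-singular then $q_1$, $q_2$, and $q_3$ have no common zero in
$\Pb^2(\overline k)$, as that would be a singular point of the curve $f=0$.

\begin{lem}[Dominance]\label{dom}
Fix a form $q_3$ of rank two. Then the morphism
$\GL_3\times\Ab^{12}\to\calQ$, $(\gamma,q_1,q_2)\mapsto f\circ\gamma$, is
dominant.
\end{lem}

\begin{proof}
Over $\overline k$, all forms of rank two are equivalent. We may therefore let
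$q_3$ vary among them and consider the map $(q_1,q_2,q_3)\mapsto f$. Take
$q_3=xy$, and conics $q_1,q_2$ meeting transversally in four points off
$xy=0$. The tangent space to the rank two locus at $xy$ consists of the forms
$h$ vanishing at $(0\!:\!0\!:\!1)$. The image of the differential thus
contains all $xyh$, and all quartics in the ideal $(q_1,q_2)$. The latter are
all the quartics through the four points. No three of these points are
collinear. Hence, together with $(0\!:\!0\!:\!1)$, they impose independent
conditions on conics, and $xyh$ takes arbitrary values at them. The
differential is surjective.
\end{proof}

\begin{rem}\label{red}
The sets of quartic forms in the two theorems are stable under $\GL_3(k)$.
Their Zariski closures are thus stable under $\GL_3$, and in particular under
scaling. Let $\calB$ be an irreducible variety of triples such that
$\GL_3\times\calB\to\calQ$ is dominant. It then suffices to find a Zariski
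dense set of triples in $\calB(k)$, and for each of them some $d$, such that
$X$ has the required properties whenever it is non-singular.
\end{rem}

\subsubsection*{A local criterion for Picard rank one}

\begin{defi}
A triple over a $p$-adic field $K$ is called \emph{non-split} if the
polynomial $\det Q_s$ is of degree six with six distinct roots in $K$, and
the six corresponding forms $Q_s$ are irreducible over $K$.
\end{defi}

This condition is unaffected by scaling the triple. It is also $p$-adically
open. Indeed, simple roots vary continuously, and at each of them $Q_s$ has
rank two, with a discriminant whose square class is locally constant.

\begin{lem}\label{rank}
Let $k$ be a number field, $d$ a non-square in $k$, and $X$ non-singular.
Suppose that, over some $p$-adic completion $K$ of $k$, the element $d$ is a
square and the triple is non-split. Then $X$ has Picard rank one.
\end{lem}

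\begin{proof}
The surface $Q_s(x,y,z)=0$ in $\Pb^1\times\Pb^2$ is finite and flat of degree
two over $\Pb^2$. Over $k(\sqrt d)$, putting $w=(sq_1+q_3)/\sqrt d$ defines a
finite birational morphism from it to $X$, hence an isomorphism. This makes
$X$ a conic bundle with six singular fibres $E_j+E_j'$. Let $C$ be the class
of a fibre and $H$ the pull-back of a line. Then $H$, $C$, and the $E_j-E_j'$
form a basis of $\Pic X_{\overline k}\otimes\bbQ$.

For each $j$, some element of $\Gal(\overline K/K)$ interchanges $E_j$ and
$E_j'$. Averaging, one sees that the invariant classes lie in the span of $H$
and $C$. The conjugation of $k(\sqrt d)$ sends the fibre
$q_2=q_3-\sqrt d\,w=0$ to $q_2=q_3+\sqrt d\,w=0$, and thus $C$ to $2H-C$. As
$C^2=0$ and $H^2=2$, the class $C$ is not invariant.
\end{proof}

\begin{lem}\label{nonsplit}
Over every $p$-adic field $K$, there exist a non-split triple $(q_1,q_2,0)$,
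with $q_2$ non-degenerate, and a basis $P_1,P_2,P_3$ of $K^3$ such that
$q_1(P_j)=1$ and $q_2(P_j)=0$, for $j=1,2,3$.
\end{lem}

\begin{proof}
Choose $a,b\in K^*$ such that $a$, $b$, and $ab$ are non-squares. The pencil
spanned by $x^2-az^2$ and $y^2-bz^2$ has no rational base point. Its
degenerate members are these two forms and $bx^2-ay^2$, all irreducible. Let
$q_2$ be a non-degenerate member having a zero $u\neq0$, and $q'$ another
non-degenerate member. Write the degenerate ones as $q_2+\mu_jq'$, with
$\mu_j\in K^*$.

Put $q_1:=\eta q'-q_2$, for $\eta\neq0$ small and such that $\eta q'(u)$ is a
square. Then $s^2q_1+q_2$ degenerates exactly when $s^2=\mu_j/(\mu_j+\eta)$.
These three numbers are distinct and close to $1$, hence squares. Thus, the
triple is non-split. Finally, $q_1(u)$ is a nonzero square. Take three distinct
points of the conic $q_2=0$ close to $u$, and scale them so that $q_1(P_j)=1$.
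They are not collinear.
\end{proof}

\section{The Brauer class and its evaluation}

\begin{prop}\label{class}
Suppose that $X$ is non-singular. Then the quaternion algebra $(d,q_1/x^2)$
over $k(X)$ defines a class $\alpha\in\Br(X)$. For any field $K\supseteq k$
and any $\xi=(u\!:\!w)\in X(K)$, where $u\in K^3$, one has
$$\xi^*\alpha=(d,Q_s(u))\,,$$
for every $s\in K\cup\{\infty\}$ such that $Q_s(u)\neq0$.
\end{prop}

\begin{proof}
By~(\ref{id}), the algebras $(d,Q_s/\ell^2)$, for $\ell$ a nonzero linear form,
all have the same class in $\Br(k(X))$. Each is an Azumaya algebra where
$\ell Q_s\neq0$. These open sets cover $X$, since $Q_0$, $Q_1$, and
$Q_\infty$ have no common zero. On a non-singular surface, an everywhere
unramified class comes from a unique element of the Brauer group, and the same
holds on open subsets~\cite[Chapter~3]{CS}. Applying this over $k$ and over
$K$ gives both assertions.
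\end{proof}

\begin{rem}
The $Q_s$ are pull-backs of tangent planes to the quadric
$dw^2=u_3^2-u_1u_2$. The use of tangent planes to a quadric with conjugate
rulings is a known technique, cf.~\cite[\S5.8]{CX} and~\cite[\S5]{JS2}. Note
that multiplying the triple by $\lambda$ leaves $X$ unchanged up to
isomorphism, and adds $(d,\lambda)$ to $\alpha$.
\end{rem}

\subsubsection*{Constancy of the local evaluation map}
In the rest of this section, the triple and $d$ are defined over a $p$-adic
field $K$. If $d$ is a square then $\ev_\alpha=0$.

\begin{lem}[No common zero]\label{unram}
Suppose that $p\neq2$, that $d$ is a non-square unit, and that $X$ is
non-singular. Let $q_1$, $q_2$, and $q=tq_3$ be integral, for some integral
$t\neq0$. If $\overline q_1$, $\overline q_2$, and $\overline q$ have no
common zero in $\Pb^2(\bbF)$ then $\ev_\alpha=0$ on $X(K)$.
\end{lem}

\begin{proof}
Let $(u\!:\!w)\in X(K)$ with $u$ primitive. If $q_1(u)$ or $q_2(u)$ is a unit
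then the claim follows from Proposition~\ref{class}. Otherwise, $q(u)$ is a
unit. Then $d(tw)^2=q(u)^2-t^2q_1(u)q_2(u)$ is a nonzero square, a
contradiction.
\end{proof}

\begin{lem}[A conic close to a double line]\label{double}
Suppose given a triple and $s\in K$ such that $Q_s=c\ell^2$, for $c\in K^*$
and a linear form $\ell\neq0$, and such that $g:=sq_1+q_3$ is anisotropic on
$\ell=0$. Then every sufficiently close triple for which $X$ is non-singular
has the following property.

For each finite extension $K'/K$ over which the given form $g|_{\ell=0}$
remains anisotropic, $\ev_\alpha$ is constantly equal to $\inv_{K'}(d,c)$ on
$X(K')$.
\end{lem}

\begin{proof}
We extend the absolute value of $K$ to $K'$. An element $e$ with
$|e-1|<|4|$ is a square. Consequently, an anisotropic binary form satisfies
\begin{equation}\label{aniso}
|ax^2+by^2|\geq|4|\max(|ax^2|,|by^2|)\,.
\end{equation}
Choose coordinates such that $\ell=z$ and $g|_{z=0}$ is diagonal. The positive
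constants below depend on the given triple, but not on $K'$. We may assume that
$d$ is a non-square in $K'$.

For a nearby triple, let $(u\!:\!w)\in X(K')$, where $u=(x,y,z)$ has maximum
norm~$1$. Then (\ref{id}) and (\ref{aniso}) show that
$|g(u)|^2\leq C|Q_s(u)|$. On the other hand, (\ref{aniso}) provides a $\delta$
such that $|g(u)|\geq\delta$, as soon as $|z|$ is small and the triple is close
to the given one. But then $|Q_s(u)|$ is small, too. Thus, there is an $\eta$
such that $|z|\geq\eta$ on $X(K')$, for all sufficiently close triples. After
shrinking the neighbourhood, we get $|Q_s(u)/cz^2-1|<|4|$. Hence $Q_s(u)$ is
$c$ times a nonzero square.
\end{proof}

\subsubsection*{Existence of local points}
By the Lang--Weil estimate~\cite{LW}, there is an absolute constant
$N_0\geq8$ as follows. Over a finite field of odd order $>N_0$, a ternary
quartic form that is not geometrically a square takes a nonzero square value.

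\begin{lem}\label{points}
{\rm a)} If $d$ is a square and $q_1$ or $q_2$ is isotropic then
$X(K)\neq\emptyset$. The same is true over $\mathbb R$.

\noindent
{\rm b)} Suppose that $\#\bbF>N_0$ is odd and that $d$ is a unit. Let $q_1$,
$q_2$, and $q=tq_3$ be integral, for some integral $t\neq0$. Assume that their
reductions are linearly independent and that $\overline q_1$ and
$\overline q_2$ are non-degenerate. If $t$ is a unit or $\overline q$ is
non-degenerate then $X(K)\neq\emptyset$.
\end{lem}

\begin{proof}
a) At a zero $u$ of $q_1q_2$, take $w=q_3(u)/\sqrt d$.

\smallskip\noindent
b) \emph{First case.} $t$ is a unit.

\noindent
Suppose that $\overline f=h^2$ over $\overline\bbF$. Then
$(\overline q_3-h)(\overline q_3+h)=\overline q_1\overline q_2$. By unique
factorisation, the two factors on the left are multiples of $\overline q_1$
and $\overline q_2$. Their sum is $2\overline q_3$, contrary to linear
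independence. Hence $\overline f/\overline d$ takes a nonzero square value,
which lifts.

\smallskip\noindent
\emph{Second case.} $t$ is not a unit.

\noindent
The smooth conic $\overline q=0$ has more than eight points over $\bbF$, so
there is one, $\overline u$, with
$e:=\overline q_1(\overline u)\overline q_2(\overline u)\neq0$. The equation
$\overline a^2-\overline d\,\overline b^2=e$ has at least $\#\bbF-1$
solutions, and hence one with $\overline b\neq0$. Lift $\overline a$ to $a$.
By Hensel's lemma, $\overline u$ lifts to a vector $u$ with $q(u)=ta$. Then
$f(u)/d=(a^2-q_1(u)q_2(u))/d$ reduces to $\overline b^2$ and is a square.
\end{proof}

\section{Surfaces without points of odd degree}

Here, a common zero of the three conics is prevented by taking $q_3$ to be a
norm form.

\begin{proof}[Proof of Theorem~\ref{index2}]
\emph{First step.} Local data.

\noindent
Choose a totally positive non-square $d\in\calO_k$ and put $q_3:=x^2-dy^2$.
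Let $\frakq$ be a prime at which $d$ is a non-square, and $\frakr$ one at which
it is a square. Let $S$ consist of $\frakq$, $\frakr$, and the primes dividing
$2d$.

At $\frakr$, we prescribe $(q_1,q_2)$ to be close to the pair from
Lemma~\ref{nonsplit}, multiplied by a scalar of large absolute value. Then
$(q_1,q_2,q_3)$ is non-split and $q_2$ is isotropic. At
$\nu\in S\setminus\{\frakr\}$, we prescribe $(q_1,q_2)$ to be close to
$(-dz^2/c_\nu,\,c_\nu z^2)$. Here $c_\frakq$ is such that $(d,c_\frakq)\neq0$
in $\Br(k_\frakq)$, and $c_\nu:=1$ otherwise. Then $f(0,0,1)/d$ is close to $1$.
Thus, $X(k_\nu)\neq\emptyset$ for all $\nu\in S$.

\smallskip\noindent
\emph{Second step.} Approximation.

\noindent
Write $q_i(x,0,z)=a_iz^2+b_ix^2+e_ixz$. By the Chinese remainder theorem,
choose $a_1,a_2,b_1,b_2,e_1,e_2$, in this order, integral outside $S$ and close
to the prescribed values. In doing so, require that $a_1\neq0$, that $a_2$ be a
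unit at the primes outside $S$ dividing $a_1$, and that $e_2^2>4a_2b_2$ at all
real places. The last is achieved by adding a large and highly divisible
rational integer. Each coefficient has infinitely many possibilities, given
the preceding ones. The sextuples obtained are hence Zariski dense in $\Ab^6$,
and we keep only those for which $f(x,0,z)$ has four distinct zeros.

The genus one curve $dw^2=f(x,0,z)$ has points over almost all completions. At
each of the finitely many exceptional primes $\nu\notin S$, require that
$$q_1(0,1,0)\equiv1\quad\text{and}\quad q_2(0,1,0)\equiv d^2-d\pmod\nu\,,$$
so that $f(0,1,0)\equiv d$. Subject to this, choose the six remaining
coefficients integral outside $S$ and close to the prescribed values. The
pairs $(q_1,q_2)$ so constructed are Zariski dense in $\Ab^{12}$. The surface
$X$ has points at all primes, and at the real places by Lemma~\ref{points}.a).
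If $X$ is non-singular then it has Picard rank one, by Lemma~\ref{rank}.

\smallskip\noindent
\emph{Third step.} Evaluation.

\noindent
Let $k'/k$ be a finite extension and $\mu$ a place of $k'$ above $\nu$. Put
$c_\nu:=1$ where it is not yet defined. We claim that $\ev_\alpha$ is
constantly $\inv_\mu(d,c_\nu)$ on $X(k'_\mu)$. This is clear if $d$ is a square
in $k'_\mu$. Otherwise, $x^2-dy^2$ is an anisotropic binary form. For
$\nu\in S$, Lemma~\ref{double} then applies with $s=0$. For $\nu\notin S$, the
only rational zero of $\overline q_3$ is $(0\!:\!0\!:\!1)$. As $a_1$ or $a_2$
is a unit, Lemma~\ref{unram} applies with $t=1$.

The evaluations of any adelic point over $k'$ therefore add up to
$$\sum_{\mu|\frakq}\tfrac12[k'_\mu:k_\frakq]=\tfrac12[k':k]\in\bbQ/\bbZ\,.$$
Thus, $X(k')=\emptyset$ whenever $[k':k]$ is odd. Lemma~\ref{dom} and
Remark~\ref{red} complete the proof.
\end{proof}

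\section{Surfaces with a cubic point}

\subsubsection*{The family}

\begin{nota}\label{family}
Fix a vector $P\in M^3$ whose coordinates form a basis of $M/k$. Its three
conjugates are linearly independent. Evaluation at $P$ thus maps the linear
forms bijectively, and the quadratic forms surjectively, onto $M$. We regard
$M$ as an affine space over $k$ and put
\begin{align*}
\calA&:=\{(\theta,q_1,q_2)\mid\theta\in M,\ q_1(P)=1,\ q_2(P)=\theta^2\}
\cong\Ab^9\,,\\
\calB&:=\{(\theta,q_1,q_2,q_3)\mid(\theta,q_1,q_2)\in\calA,\ q_3(P)=\theta\}
\cong\calA\times\Ab^3\,.
\end{align*}
With a point of $\calA$, we associate the four-dimensional vector space
$$V:=\{(q,t)\mid q\text{ a form},\ t\text{ a scalar},\ q(P)=t\theta\}\,.$$
An element $(q,t)\in V$ with $t\neq0$ yields a point of $\calB$ via
$q_3:=q/t$.

When the conics $q_1$ and $q_2$ meet transversally, their intersection is
$\Spec L$, for an \'etale algebra $L$ of degree four. Choosing a unimodular
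coordinate vector $R\in L^3$ for it, we obtain the linear map
$$\rho\colon V\longrightarrow L\,,\quad(q,t)\mapsto q(R)\,.$$
Another choice of $R$ multiplies $\rho$ by the square of a unit.
\end{nota}

\begin{fac}\label{facts}
{\rm i)} On $\calB$, one has $f(P)=0$. Hence $(P\!:\!0)\in X(M)$, for every $d$.

\noindent
{\rm ii)} The morphism $\GL_3\times\calB\to\calQ$ is dominant.

\noindent
{\rm iii)} If $1,\theta,\theta^2$ are linearly independent then so are $q_1$,
$q_2$, and $q$, for every nonzero $(q,t)\in V$. In particular, $\rho$ is then
bijective.

\noindent
{\rm iv)} A nonzero form over a finite field of odd order that vanishes at
three conjugate, non-collinear points is non-degenerate.
\end{fac}

\begin{proof}
i) is clear.

\noindent
ii) By Lemma~\ref{dom}, a general quartic over $\overline k$ is of the form $f$.
Choose three non-collinear points on it at which $q_1\neq0$, scale them so that
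$q_1=1$, and move them to the conjugates of $P$. There, $q_2=q_3^2$.

\noindent
iii) If $aq_1+bq_2+cq=0$ then $a+b\theta^2+ct\theta=0$. Thus $a=b=0$ and
$c\,(q,t)=0$. Moreover, a form vanishing at $R$ lies in the span of $q_1$
and $q_2$.

\noindent
iv) A degenerate conic through the points would contain a line joining two of
them, and hence all three such lines.
\end{proof}

\subsubsection*{The prime causing the obstruction}

\begin{lem}\label{special}
Let $\frakq$ be a prime of odd norm $>N_0$ that is inert in $M$, and at which
the coordinates of $P$ form an integral basis. Put $K:=k_\frakq$. Let
$U\subset\calA(K)$ be the set of points such that $\theta$ is integral,
$\overline\theta\notin\bbF$, and the forms $r_i:=\pi q_i$ are integral and
reduce to two smooth conics meeting transversally.

\noindent
{\rm a)} Then $U$ is open and non-empty.

\noindent
{\rm b)} For each point of $U$, there is an element of $V$ whose image under
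$\rho$ is a square and that has a neighbourhood of the following kind. If
$(q,t)$ lies in it, $t\neq0$, $d$ is a non-square unit, and $X$ is
non-singular, then $X(K)\neq\emptyset$ and $\ev_\alpha=\frac12$ on $X(K)$.
\end{lem}

\begin{proof}
a) Openness is clear. Let $P_0\in\Pb^2(\bbF)$ be arbitrary. It does not lie on
a line joining two conjugates of $\overline P$, since it would then lie on all
three of them. Hence two distinct conics over $\bbF$ through $P_0$ and
$\overline P$ meet transversally. They are smooth, by Fact~\ref{facts}.iv).
Choose $\theta$ as required. Evaluation at $P$ is surjective on integral
forms, so the two conics lift to forms with $r_1(P)=\pi$ and
$r_2(P)=\pi\theta^2$.

\smallskip\noindent
b) The conics $\overline r_1$ and $\overline r_2$ meet in the conjugates of
$\overline P$ and in one rational point $P_0$. By Hensel's lemma,
$L=K\times M_\frakq$. We may take $R=(R_0,R_1)$, where $R_0$ lifts $P_0$ and
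$R_1\equiv P\pmod\pi$. The four reductions impose independent conditions on
conics. Hence, there is an integral form $r_0$ with $r_0(R)=(1,\pi^2)$.

Then $r_0(P)=\pi(a+b\theta+c\theta^2)$ for integral $a,b,c\in K$. Put
$r:=r_0-ar_1-cr_2$. One has $r(P)=\pi b\theta$, so that $(r,\pi b)\in V$. Its
image $(1,\pi^2)$ under $\rho$ is a square.

Let $(q,t)$ be close to $(r,\pi b)$. Then $q$ and $t':=t/\pi$ are integral and
$\overline q=\overline r$. The triple $\pi\cdot(q_1,q_2,q_3)$ equals
$(r_1,r_2,q/t')$. As $\overline q(P_0)\neq0$, the forms $\overline r_1$,
$\overline r_2$, and $\overline q$ are linearly independent and have no common
zero in $\Pb^2(\bbF)$. As $\overline q(\overline P)=0$, the form $\overline q$
is non-degenerate. Lemmas~\ref{points}.b) and~\ref{unram} show that
$X(K)\neq\emptyset$ and that $\alpha+(d,\pi)$ evaluates to zero.
\end{proof}

\subsubsection*{The primes dividing $d$}
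The next lemma allows us to deal with these primes before knowing which they
are.

\begin{lem}\label{ram}
There is a dense Zariski open subset $\calA^\circ\subset\calA$, on which $q_1$
and $q_2$ meet transversally, with the following property. Given a point of
$\calA^\circ(k)$, for almost every prime $\nu$, there is some
$(q,t)\in V\otimes k_\nu$ with $t\neq0$ such that $\rho(q,t)$ is a square and
the triple $(q_1,q_2,q/t)$ satisfies the assumptions of Lemma~\ref{double}
with $c=1$.
\end{lem}

\begin{proof}
Let $\ell_s$ be the linear form with $\ell_s(P)=s+\theta$. For $s\neq0$, put
$$q:=\ell_s^2-s^2q_1-q_2\qquad\text{and}\qquad t:=2s\,.$$
Then $q(P)=2s\theta$, so $(q,t)\in V$. Furthermore, $\rho(q,t)=\ell_s(R)^2$,
$$Q_s=\ell_s^2\,,\qquad\text{and}\qquad 2s\,(sq_1+q_3)=\ell_s^2+s^2q_1-q_2\,.$$
It remains to choose $s$ such that $s^2q_1-q_2$ is anisotropic on $\ell_s=0$.
Let $G_s$ be the Gram matrix of this form. Regarding $\ell_s$ as a column
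vector, the condition is that
$$\Delta(s):=-\ell_s^{\top}\adj(G_s)\,\ell_s$$
be a non-square. This is a polynomial of degree at most six.

The locus in $\calA$ where $\Delta$ is geometrically a square is closed. To see
that it is a proper subset, work over $\overline k$, in coordinates for which
the conjugates of $P$ are the standard basis, and take $\theta=0$. Then
$\ell_s=s(x+y+z)$. The mixed coefficients of $q_1$ and $q_2$ are free, so their
restrictions to $x+y+z=0$ are arbitrary. Choosing them to be $x^2+y^2$ and
$x^2+4y^2$ makes $\Delta$ a nonzero multiple of $s^2(s^2-1)(s^2-4)$.

Transversality is a non-empty open condition, too, by
Lemma~\ref{special}.a). Let $\calA^\circ$ be the set where it holds and
$\Delta$ is not geometrically a square. For a point of $\calA^\circ(k)$, the
latter remains true modulo almost all $\nu$. Weil's bound for character sums
then shows that $\overline\Delta$ takes a non-square value at some
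$\overline s\neq0$, once the residue field is large enough.
\end{proof}

\subsubsection*{The construction}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{First step.} The choice of $\theta$, $q_1$, and $q_2$.

\noindent
By the Chebotarev density theorem, there are a prime $\frakq$ as in
Lemma~\ref{special} and a prime $\frakr$ that splits completely in $M$. After a
linear change of coordinates, Lemma~\ref{nonsplit} provides a point of
$\calB(k_\frakr)$, with $\theta=0$ and $q_3=0$, for which the triple is
non-split and $q_2$ is non-degenerate and isotropic. These conditions define
an open set $W\subset\calB(k_\frakr)$. Its image in $\calA(k_\frakr)$ is open,
too.

By weak approximation, the points of $\calA^\circ(k)$ lying in this image and
in the set $U$ of Lemma~\ref{special} are Zariski dense in $\calA$. Fix one of
them. Then $M=k(\theta)$, the two conics are smooth and transversal, and
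$\rho$ is bijective.

Choose a finite set $S\supseteq\{\frakq,\frakr\}$ of primes such that the
following hold at each prime $\nu\notin S$.
\begin{itemize}
\item The norm of $\nu$ is odd and $>N_0$, and the conclusion of
Lemma~\ref{ram} is true.
\item $M$ is unramified, and both the coordinates of $P$ and
$1,\theta,\theta^2$ are integral bases.
\item $q_1$ and $q_2$ are integral, with smooth and transversal reductions, and
$R$ identifies their intersection over $\calO_{k,\nu}$ with the spectrum of the
maximal order $\calO_{L,\nu}$ of $L\otimes k_\nu$.
\item $\rho$ maps the integral elements of $V\otimes k_\nu$ onto
$\calO_{L,\nu}$.
\end{itemize}

\smallskip\noindent
\emph{Second step.} The choice of $d$.

\noindent
Let $0\neq n\in\calO_k$ be close to $0$ at the primes in $S$. Choose
$m\in\calO_k$ close to $1$ at $S\setminus\{\frakq\}$, close to a non-square
unit at $\frakq$, and prime to $n$ outside $S$. Adding a highly divisible
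positive integer, we make $m$ large at all real places. Put
$$d:=N_{M/k}(m+n\theta)\,.$$
Then $d$ is totally positive, integral outside $S$, a square at
$S\setminus\{\frakq\}$, and a non-square unit at $\frakq$.

Let $T$ be the set of primes outside $S$ that divide $d$. For $\nu\in T$, some
prime of $M$ above $\nu$ divides $m+n\theta$. There, $n$ is a unit and
$\theta\equiv-m/n$. That prime is hence of degree one, and $M$ embeds into
$k_\nu$.

\smallskip\noindent
\emph{Third step.} Local data.

\noindent
For each $\nu\in S\cup T$, we choose an element
$(q_\nu,t_\nu)\in V\otimes k_\nu$.
\begin{itemize}
\item At $\frakq$, take the element from Lemma~\ref{special}.b).
\item At $\nu\in T$, take the element from Lemma~\ref{ram}.
\item At $\frakr$, take $(q_3,1)$, for a form $q_3$ giving a point of $W$.
\item At the other primes in $S$, take any nonzero element with $t_\nu=0$.
\end{itemize}
In the first two cases, $\rho(q_\nu,t_\nu)$ is a square. In the other two, $d$
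is a square in $k_\nu$. Thus, we may always write
$$\rho(q_\nu,t_\nu)=a_\nu^2-db_\nu^2\,,\qquad
\text{for }a_\nu,b_\nu\in L\otimes k_\nu\,.$$

\smallskip\noindent
\emph{Fourth step.} The choice of $q_3$.

\noindent
Choose $b\in L^*$, integral outside $S\cup T$ and close to the $b_\nu$. Then
choose $a\in L$, integral outside $S\cup T$, close to the $a_\nu$, and
congruent to $1$ at each prime of $L$ outside $S\cup T$ that divides $b$. Put
$$(q,t):=\rho^{-1}(a^2-db^2)\,.$$
This pair is integral outside $S\cup T$ and close to the $(q_\nu,t_\nu)$.

The admissible $a$ include a coset of a full lattice in $L$, and the map
$a\mapsto a^2-db^2$ is dominant. The pairs $(q,t)$ obtained are therefore
Zariski dense in $V$. Keep those with $t\neq0$, and put $q_3:=q/t$. As the
point fixed in the first step varies, we obtain a Zariski dense subset of
$\calB(k)$. By Fact~\ref{facts}.ii) and Remark~\ref{red}, it remains to verify
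i)--iii) for these points, assuming $X$ non-singular. Property~i) follows from
Lemma~\ref{rank} at $\frakr$, and $X(M)\neq\emptyset$ is Fact~\ref{facts}.i).

\smallskip\noindent
\emph{Fifth step.} Local points.

\noindent
If $M$ embeds into $k_\nu$ then $X(k_\nu)\neq\emptyset$. This covers the
archimedean places, $\frakr$, the primes in $T$, and all primes outside $S$
that are not inert in $M$. Lemma~\ref{special} covers $\frakq$. At the other
primes in $S$, the quartic $t^2f=q^2-t^2q_1q_2$ is close to $q_\nu^2\neq0$. It
takes a nonzero square value, and $d$ is a square.

Let, finally, $\nu\notin S\cup T$ be inert in $M$. Rescale $(q,t)$ to be
primitive at $\nu$, which does not change $q_3$. The argument for
Fact~\ref{facts}.iii) works modulo $\nu$ and shows that $\overline q_1$,
$\overline q_2$, and $\overline q$ are linearly independent. If $\overline t=0$
then $\overline q(\overline P)=0$, so that $\overline q$ is non-degenerate. In
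either case, Lemma~\ref{points}.b) applies.

\smallskip\noindent
\emph{Sixth step.} Evaluation.

\noindent
At $\frakq$, one has $\ev_\alpha=\frac12$, by Lemma~\ref{special}. At the
primes in $T$, one has $\ev_\alpha=0$, by Lemma~\ref{double}. The same is true
wherever $d$ is a local square. This includes the archimedean places and
$S\setminus\{\frakq\}$.

At any remaining prime $\nu$, the element $d$ is a non-square unit. Take
$(q,t)$ as in the fourth step. A common zero of $\overline q_1$,
$\overline q_2$, and $\overline q$ in $\Pb^2(\bbF)$ would be the image of $R$
under a homomorphism $\calO_{L,\nu}\to\bbF$ of $\calO_{k,\nu}$-algebras that
annihilates $q(R)=a^2-db^2$. As $\overline d$ is a non-square, it would
annihilate both $a$ and $b$, contrary to their choice. Lemma~\ref{unram} thus
shows that $\ev_\alpha=0$.

Altogether, the evaluations of every adelic point add up to $\frac12$. Hence,
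$X(k)=\emptyset$.
\end{proof}

\begin{rem}
The cubic point is compatible with reciprocity for the following reason. Since
$q_1(P)=1$, the class $\alpha$ vanishes at $(P\!:\!0)$. At $\frakq$, the
evaluation map thus takes the value $0$ on $X(M_\frakq)$, although it is
constantly $\frac12$ on the subset $X(k_\frakq)$. For $3$-torsion classes on
cubic surfaces, in contrast, constancy is preserved under every finite
extension of a local field~\cite[\S2]{RV}.
\end{rem}

\begin{thebibliography}{JS2}

\bibitem[Br]{Br}
Brumer, A.: Remarques sur les couples de formes quadratiques,
\emph{C.~R. Acad. Sci. Paris S\'er.~A} \textbf{286} (1978), 679--681

\bibitem[CT]{CT}
Colliot-Th\'el\`ene, J.-L.: Z\'ero-cycles sur les surfaces de del Pezzo
(Variations sur un th\`eme de Daniel Coray),
\emph{Enseign. Math.} \textbf{66} (2020), 447--487

\bibitem[CS]{CS}
Colliot-Th\'el\`ene, J.-L. and Skorobogatov, A.\,N.:
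\emph{The Brauer--Grothendieck group}, Springer, Cham 2021

\bibitem[CX]{CX}
Colliot-Th\'el\`ene, J.-L. and Xu, F.: Brauer--Manin obstruction for integral
points of homogeneous spaces and representation by integral quadratic forms,
\emph{Compos. Math.} \textbf{145} (2009), 309--363

\bibitem[Co]{Co}
Corn, P.: The Brauer--Manin obstruction on del Pezzo surfaces of degree~2,
\emph{Proc. London Math. Soc.} \textbf{95} (2007), 735--777

\bibitem[EJ]{EJ}
Elsenhans, A.-S. and Jahnel, J.: Cubic surfaces violating the Hasse principle
are Zariski dense in the moduli scheme,
\emph{Adv. Math.} \textbf{280} (2015), 360--378

\bibitem[Ie]{Ie}
Ieronymou, E.: Brauer--Manin obstruction for zero-cycles on certain varieties,
arXiv:2111.06153

\bibitem[JS1]{JS1}
Jahnel, J. and Schindler, D.: Del Pezzo surfaces of degree four violating the
Hasse principle are Zariski dense in the moduli scheme,
\emph{Ann. Inst. Fourier} \textbf{67} (2017), 1783--1807

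\bibitem[JS2]{JS2}
Jahnel, J. and Schindler, D.: On the algebraic Brauer classes on open degree
four del Pezzo surfaces, \emph{J. Number Theory} \textbf{203} (2019), 376--427

\bibitem[KM]{KM}
Koll\'ar, J. and Mella, M.: Quadratic families of elliptic curves and
unirationality of degree~1 conic bundles,
\emph{Amer. J. Math.} \textbf{139} (2017), 915--936

\bibitem[KT]{KT}
Kresch, A. and Tschinkel, Yu.: On the arithmetic of del Pezzo surfaces of
degree~2, \emph{Proc. London Math. Soc.} \textbf{89} (2004), 545--569

\bibitem[LW]{LW}
Lang, S. and Weil, A.: Number of points of varieties in finite fields,
\emph{Amer. J. Math.} \textbf{76} (1954), 819--827

\bibitem[RV]{RV}
Rivera, C. and Viray, B.: Persistence of the Brauer--Manin obstruction on cubic
surfaces, arXiv:2111.03546

\bibitem[Sh]{Sh}
Shaw, H.\,C.: Diagonal del Pezzo surfaces of degree~2 with a Brauer--Manin
obstruction, arXiv:2405.10693

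\end{thebibliography}

\end{document}
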